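\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eee}{\mathrm e}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\normal}{\mathcal N}
\newcommand{\toD}{\xrightarrow{\mathrm d}}
\newcommand{\eqD}{\stackrel{\mathrm d}{=}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\relint}{relint}
\newcommand{\parhead}[1]{\par\addvspace{0.5\baselineskip}%
  \noindent\textbf{#1}\enspace\ignorespaces}

\begin{document}

\title[A short proof of the CLT for conic intrinsic volumes]
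{A short proof of the central limit theorem\\ for conic intrinsic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_C$ be the random variable whose distribution is given by the
conic intrinsic volumes of a closed convex cone $C\subseteq\R^d$, and
let $\delta$ and $\tau^2$ be its mean and variance. Kabluchko recently
proved that, along a sequence of cones, $(V_C-\delta)/\tau$ is
asymptotically normal if and only if $\tau^2\to\infty$. We give a short
proof of this theorem by showing that every cone satisfies
\[
 \Bigl|\log\E\eee^{s(V_C-\delta)}-\tfrac12\tau^2s^2\Bigr|
 \leq5\tau^2|s|^3,\qquad |s|\leq\tfrac1{10}.
\]
The proof combines Gaussian integration by parts, an elementary
inequality for metric projections, and Talagrand's transportation
inequality.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Conic intrinsic volumes}

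All cones in this paper are nonempty, closed and convex. For a cone
$C\subseteq\R^d$, let $\Pi_C(x)$ be the point of $C$ nearest to $x$, and
let $C^\circ=\{x:\ip xy\leq0\text{ for all }y\in C\}$ be the polar cone.
We write $\gamma_d$ for the standard Gaussian measure on $\R^d$ and $g$
for a random vector with this distribution.

If $C$ is polyhedral, let $N(x)$ be the dimension of the face of $C$ that
contains $\Pi_C(x)$ in its relative interior. The \emph{conic intrinsic
volumes} of $C$ are the probabilities
\[
 \upsilon_k(C)=\PP\{N(g)=k\},\qquad k=0,\ldots,d.
\]
An arbitrary cone is a limit of polyhedral cones in $\R^d$ in the conic
Hausdorff metric, and its intrinsic volumes are defined as the limits of
theirs \cite[Proposition~8.2]{MT14}. In either case, let $V_C$ be a
random variable with $\PP\{V_C=k\}=\upsilon_k(C)$. Polarity reverses the
sequence of intrinsic volumes:
\begin{equation}\label{eq:polarity}
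 V_{C^\circ}\eqD d-V_C.
\end{equation}
These facts can be found in \cite{MT14}, and applications to convex
optimization in \cite{ALMT14}.

\subsection{The central limit theorem}

Our purpose is to give a short proof of the principal result of
\cite{Kab26}.

\begin{theorem}[Central limit theorem; Kabluchko]\label{thm:clt}
Let $C_n\subseteq\R^{d_n}$ be closed convex cones, and put
$\delta_n=\E V_{C_n}$ and $\tau_n^2=\Var(V_{C_n})$. If $\tau_n>0$ for all
large $n$, then
\[
 \frac{V_{C_n}-\delta_n}{\tau_n}\toD\normal(0,1)
 \quad\Longleftrightarrow\quad
 \tau_n^2\longrightarrow\infty.
\]
\end{theorem}

Goldstein, Nourdin and Peccati \cite{GNP17} had obtained asymptotic
normality when $\delta_n\to\infty$ and
$\liminf_n\tau_n^2/\delta_n>0$. We deduce Theorem~\ref{thm:clt} from
the following estimate for a single cone.

\begin{theorem}[A log-Laplace estimate]\label{thm:laplace}
Let $C\subseteq\R^d$ be a closed convex cone, and put $\delta=\E V_C$,
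$\tau^2=\Var(V_C)$ and $\psi(s)=\log\E\eee^{s(V_C-\delta)}$. Then
\begin{equation}\label{eq:main}
 \bigl|\psi(s)-\tfrac12\tau^2s^2\bigr|\leq5\tau^2|s|^3,
 \qquad |s|\leq\tfrac1{10}.
\end{equation}
\end{theorem}

The corresponding estimate in \cite{Kab26} states that
$|\E\eee^{t(V_C-\delta)/\tau}-\eee^{t^2/2}|\leq K_0|t|^3/\tau$ for
$\tau\geq2$ and $|t|\leq t_0$, with unspecified universal constants.
Taking $s=t/\tau$ in \eqref{eq:main} recovers it with $t_0=1/5$ and
$K_0=6$. Moreover, \eqref{eq:main} applies in the larger range
$|t|\leq\tau/10$.

A local limit theorem is derived in \cite{Kab26} from
Theorem~\ref{thm:clt} and the log-concavity of conic intrinsic volumes
\cite{FuWang26}. That derivation applies unchanged, and we do not repeat
it. Log-concavity is not used below.

\subsection{The method and its relation to earlier work}

The master Steiner formula of McCoy and Tropp \cite{MT14} shows that
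$\norm{\Pi_C(g)}^2$ is a chi-square variable with $V_C$ degrees of
freedom. Its variance is $2\delta+\tau^2$, so the fluctuations of $V_C$
are masked when $\delta$ is much larger than $\tau^2$. The proof in
\cite{Kab26}, the only previous one that we know of, removes the second
Wiener-chaos component of $\norm{\Pi_C(g)}^2$ by a matrix-exponential
substitution. It then expands the resulting exponent with a
dimension-free remainder, and applies a Laplace-transform version of the
second-order Poincar\'e inequality.

We work with the face dimension $N$ itself. An integration by parts
expresses $\psi'(s)/(2\sinh s)$ as an expectation under the Gaussian
measure tilted by $\eee^{sN}$. The relative entropy of this measure is
$s\psi'(s)-\psi(s)$, so Talagrand's inequality couples it to $\gamma_d$
at a cost controlled by $\psi'$ itself. A pointwise inequality converts
this coupling into an upper bound for $\psi'(s)-\tau^2s$, and polarity
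supplies the lower bound. No chaos expansion, Taylor expansion of the
projection, or preliminary exponential-moment bound is needed.

Several ingredients are borrowed. The vector field $B$ in
Section~\ref{sec:stein} comes from the Gaussian covariance
representation \cite{BGH01}. This is the basic tool of the
Malliavin--Stein method \cite{Cha09,NP09}, which was applied to cones in
\cite{GNP17}. The interpretation of $N$ as the divergence of $\Pi_C$ is
familiar from shape-restricted regression \cite{MW00}. The substitution
\eqref{eq:substitution} is a form of the master Steiner formula, and the
map $T_s$ occurring in it also serves as a comparison map in
\cite{Kab26}. Our field $w$ plays the role that the error of the best
linear approximation to $\Pi_C$ plays there. Differential inequalities
for Laplace transforms are standard in Herbst's entropy argument, used
for cones in \cite{ALMT14,MT14}, and in Stein's method for concentration
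\cite{Cha07}. Bounding a change of expectation by an entropy-controlled
coupling goes back to Marton \cite{Marton86}. The steps that appear to
be new are Lemmas~\ref{lem:tilt} and~\ref{lem:comparison} and their
combination with such a coupling.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} states the classical facts that we use.
Section~\ref{sec:stein} contains three lemmas about polyhedral cones, and
Section~\ref{sec:proof} deduces both theorems from them.

\section{Gaussian inequalities and metric projections}
\label{sec:prelim}

\subsection{Three facts about Gaussian measure}

By a \emph{test function} we mean a function $f\in C^1(\R^d)$ such that
$f$ and $\norm{\nabla f}$ belong to $L^2(\gamma_d)$. For a test function
$f$ and a Lipschitz map $W:\R^d\to\R^d$, Gaussian integration by parts
reads
\begin{equation}\label{eq:ibp}
 \E\bigl[\bigl(\ip g{W(g)}-\dv W(g)\bigr)f(g)\bigr]
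 =\E\ip{W(g)}{\nabla f(g)}.
\end{equation}
This is the divergence theorem for the field
$f(x)W(x)\eee^{-\norm x^2/2}$. The Gaussian Poincar\'e inequality
\cite[Theorem~1.6.4]{Bog98} states that every test function satisfies
\begin{equation}\label{eq:poincare}
 \Var(f(g))\leq\E\norm{\nabla f(g)}^2.
\end{equation}
Finally, let $\rho$ be a probability density with respect to $\gamma_d$.
Talagrand's transportation inequality \cite{Tal96} provides random
vectors $X$ and $Z$ on a common probability space, with distributions
$\rho\,\gamma_d$ and $\gamma_d$, such that
\begin{equation}\label{eq:talagrand}
 \E\norm{X-Z}^2\leq2\int_{\R^d}\rho\log\rho\dd\gamma_d.
\end{equation}

\subsection{Metric projection onto a polyhedral cone}

From now until the end of Section~\ref{sec:stein}, $C\subseteq\R^d$ is
polyhedral. We abbreviate the two nonlinear projections by
$Px=\Pi_C(x)$ and $Qx=\Pi_{C^\circ}(x)$, and recall their standard
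properties from \cite[Section~7]{MT14}.

By Moreau's theorem, $x=Px+Qx$ is the unique decomposition of $x$ into
orthogonal summands from $C$ and $C^\circ$. The maps $P$ and $Q$ are
positively homogeneous and $1$-Lipschitz, and they are the gradients of
$\frac12\norm{Px}^2$ and $\frac12\norm{Qx}^2$. For $x,z\in\R^d$, we have
\[
 \ip{Px-Pz}{Qx-Qz}=-\ip{Px}{Qz}-\ip{Pz}{Qx},
\]
and both terms on the right are nonnegative. The two vectors on the left
add up to $x-z$. Since $\ip a{h-a}\leq\frac14\norm h^2$ for all
$a,h\in\R^d$, it follows that
\begin{gather}
 0\leq-\ip{Px}{Qz}\leq\tfrac14\norm{x-z}^2,\label{eq:cross}\\
 \norm{Qx-Qz}^2\leq\ip{Qx-Qz}{x-z}.\label{eq:firm}
\end{gather}

The convex cells $R_F=\relint F+(C^\circ\cap F^\perp)$, indexed by the
faces $F$ of $C$, partition $\R^d$. On $R_F$, we have $N=\dim F$, and
$P$ is the orthogonal projection onto the span of $F$. Hence, almost
everywhere, the Jacobian $DQ$ is an orthogonal projection matrix and
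\begin{equation}\label{eq:div}
 \dv Q=d-N.
\end{equation}

For $s\in\R$, define
\[
 T_sx=\eee^sPx+Qx.
\]
Then $PT_sx=\eee^sPx$ and $QT_sx=Qx$. The map $T_s$ sends each cell
$R_F$ bijectively onto itself, and agrees there with a linear map of
determinant $\eee^{s\dim F}$. In particular, $N\circ T_s=N$.

\section{A Stein identity for the face dimension}
\label{sec:stein}

We keep the notation $\delta$, $\tau^2$ and $\psi$ of
Theorem~\ref{thm:laplace}, and recall that $V_C\eqD N(g)$.

\subsection{The vector field}

Define
\begin{equation}\label{eq:B}
 B(x)=2\int_0^1\E\,Q\bigl(ux+\sqrt{1-u^2}\,g\bigr)\dd u,
 \qquad w(x)=Qx-B(x).
\end{equation}

\begin{lemma}[Stein identity]\label{lem:stein}
The map $w$ is Lipschitz, and every test function $f$ satisfies
\begin{equation}\label{eq:stein}
 \E[(N(g)-\delta)f(g)]=\E\ip{w(g)}{\nabla f(g)}.
\end{equation}
Moreover, $\E\norm{w(g)}^2\leq\tau^2$.
\end{lemma}

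\begin{proof}
For $0<u<1$, put $x_u=ux+\sqrt{1-u^2}\,g$ and $B_u(x)=2\E\,Qx_u$. The
map $B_u$ is smooth, and its Jacobian $2u\,\E\,DQ(x_u)$ is symmetric
with operator norm at most $2u$. Therefore $B=\int_0^1B_u\dd u$ is a
Lipschitz $C^1$ map with symmetric Jacobian, and thus a gradient. Since
$Q$ is also a Lipschitz gradient, so is $w$.

Differentiating in $u$ and applying \eqref{eq:ibp} with $f=1$ and
$W(g)=Qx_u$, we get
\[
 \frac{\dd}{\dd u}\E\norm{Qx_u}^2
 =2\E\Bigl\langle Qx_u,\,x-\frac{u}{\sqrt{1-u^2}}\,g\Bigr\rangle
 =\ip x{B_u(x)}-\dv B_u(x).
\]
Integration over $(0,1)$ gives
\[
 \ip x{B(x)}-\dv B(x)=\norm{Qx}^2-\E\norm{Qg}^2=\ip x{Qx}-(d-\delta),
\]
where we used $\E\norm{Qg}^2=\E\ip g{Qg}=\E\dv Q(g)=d-\delta$. Together
with \eqref{eq:div}, this shows that
$\ip x{w(x)}-\dv w(x)=N(x)-\delta$ almost everywhere. Now
\eqref{eq:stein} follows from \eqref{eq:ibp}.

Finally, write $w=\nabla G$. Since $w$ is Lipschitz, $G$ is a test
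function. By \eqref{eq:stein}, the Cauchy--Schwarz inequality and
\eqref{eq:poincare},
\[
 \E\norm{w(g)}^2=\Cov(N(g),G(g))
 \leq\tau\bigl(\E\norm{w(g)}^2\bigr)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Exponential tilting}

Introduce the functions
\[
 \rho_s(x)=\eee^{s(N(x)-\delta)-\psi(s)},
 \qquad
 \Gamma_s(x)=\ip{w(T_sx)}{Px}.
\]
By the definition of $\psi$, the function $\rho_s$ is a probability
density with respect to $\gamma_d$.

\begin{lemma}[The derivative of the log-Laplace transform]\label{lem:tilt}
For $|s|\leq1/10$,
\begin{equation}\label{eq:tilt}
 \psi'(s)=2\sinh(s)\,\E[\Gamma_s(g)\rho_s(g)].
\end{equation}
In particular, $\E\Gamma_0(g)=\tau^2/2$.
\end{lemma}

\begin{proof}
Let $f(y)=\exp\bigl(\frac12(1-\eee^{-2s})\norm{Py}^2\bigr)$. Then
$f(y)\leq\eee^{\norm y^2/10}$ and $\nabla f(y)=(1-\eee^{-2s})f(y)Py$, so
$f$ is a test function. For $y=T_sx$, we have
\[
 f(y)\eee^{-\norm y^2/2}
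 =\exp\bigl(-\tfrac12\eee^{-2s}\norm{Py}^2-\tfrac12\norm{Qy}^2\bigr)
 =\eee^{-\norm x^2/2}.
\]
Substituting $y=T_sx$ on each cell therefore gives
\begin{equation}\label{eq:substitution}
 \E[h(g)f(g)]=\E\bigl[h(T_sg)\eee^{sN(g)}\bigr]
\end{equation}
for every measurable $h$ of polynomial growth. We apply
\eqref{eq:substitution}, then \eqref{eq:stein}, and then
\eqref{eq:substitution} again:
\begin{align*}
 \E\bigl[(N(g)-\delta)\eee^{sN(g)}\bigr]
 &=\E[(N(g)-\delta)f(g)]\\
 &=(1-\eee^{-2s})\,\E[\ip{w(g)}{Pg}f(g)]\\
 &=(1-\eee^{-2s})\,\eee^s\,\E\bigl[\Gamma_s(g)\eee^{sN(g)}\bigr].
\end{align*}
Dividing by $\E\eee^{sN(g)}$ proves \eqref{eq:tilt}. For the last
assertion, divide \eqref{eq:tilt} by $2s$ and let $s\to0$, using
$\psi'(0)=0$, $\psi''(0)=\tau^2$ and dominated convergence.
\end{proof}

\subsection{A pointwise comparison}

To compare the expectations in Lemma~\ref{lem:tilt} at $s$ and at $0$,
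we need only the following one-sided bound.

\begin{lemma}[Comparison inequality]\label{lem:comparison}
Let $|s|\leq1/10$ and $\lambda=\eee^s-1$. For all $x,z\in\R^d$,
\begin{equation}\label{eq:comparison}
 \lambda\bigl(\Gamma_s(x)-\Gamma_0(z)\bigr)
 \leq\norm{x-z}^2+\tfrac12\lambda^2\norm{w(z)}^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $y=T_sx=x+\lambda Px$ and $b=B(y)-B(z)$. Since $Qy=Qx$ is orthogonal
to $Px$, we have $\Gamma_s(x)=-\ip{B(y)}{Px}$. Adding and subtracting
$\ip{w(z)}{Px}$ gives
\begin{equation}\label{eq:three}
 \lambda\bigl(\Gamma_s(x)-\Gamma_0(z)\bigr)
 =-\lambda\ip b{Px}-\lambda\ip{Qz}{Px}+\lambda\ip{w(z)}{Px-Pz}.
\end{equation}

By the homogeneity of $Q$,
\[
 B(y)=\int_0^1\E\,Q\bigl(y+u^{-1}\sqrt{1-u^2}\,g\bigr)\,2u\dd u.
\]
Thus $B$ is an average of translates of $Q$. Each translate satisfies
\eqref{eq:firm}, so Jensen's inequality gives
\[
 \norm b^2\leq\ip b{y-z}=\ip b{x-z}+\lambda\ip b{Px}.
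\]
Hence the first term on the right of \eqref{eq:three} is at most
$\ip b{x-z-b}\leq\frac14\norm{x-z}^2$. The second term is at most
$\frac14\norm{x-z}^2$, by \eqref{eq:cross} and $\lambda\leq1$. The third
is at most $\frac12\lambda^2\norm{w(z)}^2+\frac12\norm{x-z}^2$, because
$P$ is $1$-Lipschitz. The three bounds add up to \eqref{eq:comparison}.
\end{proof}

\section{Proof of the central limit theorem for conic intrinsic volumes}
\label{sec:proof}

\subsection{The log-Laplace estimate}

\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
For fixed $d$ and $s$, both sides of \eqref{eq:main} are continuous
functions of $(\upsilon_0(C),\ldots,\upsilon_d(C))$. We may therefore
assume that $C$ is polyhedral. Let $|s|\leq1/10$ and $\lambda=\eee^s-1$.

\parhead{Step 1: The upper bound.}
The relative entropy of the tilted measure is
$\int\rho_s\log\rho_s\dd\gamma_d=s\psi'(s)-\psi(s)$, and $\psi\geq0$ by
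Jensen's inequality. By \eqref{eq:talagrand}, there are random vectors
$X$ and $Z$ with distributions $\rho_s\gamma_d$ and $\gamma_d$ such that
\[
 \E\norm{X-Z}^2\leq2s\psi'(s).
\]
In particular, $s\psi'(s)\geq0$. Since
$2\sinh s=(1+\eee^{-s})\lambda$, Lemmas~\ref{lem:tilt},
\ref{lem:comparison} and~\ref{lem:stein} yield
\begin{align*}
 \psi'(s)-\tau^2\sinh s
 &=(1+\eee^{-s})\,\E\bigl[\lambda\bigl(\Gamma_s(X)-\Gamma_0(Z)\bigr)\bigr]\\
 &\leq(1+\eee^{-s})\bigl(2s\psi'(s)+\tfrac12\lambda^2\tau^2\bigr).
\end{align*}
In our range of $s$, we have $1+\eee^{-s}\leq2.2$,
$\lambda^2\leq1.3\,s^2$ and $|\sinh s-s|\leq0.1\,s^2$. Consequently,
\begin{equation}\label{eq:upper}
 \psi'(s)-\tau^2s\leq5s\psi'(s)+2\tau^2s^2.
\end{equation}

\parhead{Step 2: Polarity.}
The cone $C^\circ$ is also polyhedral. By \eqref{eq:polarity}, its
variance is $\tau^2$ and its centered log-Laplace transform is
$s\mapsto\psi(-s)$. Applying \eqref{eq:upper} to $C^\circ$ at $-s$
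therefore changes the sign of the left-hand side and preserves the
right-hand side. Writing $\Delta=|\psi'(s)-\tau^2s|$, we obtain
\[
 \Delta\leq5s\psi'(s)+2\tau^2s^2
 \leq5|s|\Delta+7\tau^2s^2
 \leq\tfrac12\Delta+7\tau^2s^2.
\]
Thus $|\psi'(s)-\tau^2s|\leq14\tau^2s^2$ for $|s|\leq1/10$. Since
$\psi(0)=0$ and $14/3<5$, integration proves \eqref{eq:main}.
\end{proof}

\subsection{Sufficiency and necessity of diverging variance}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Put $Y_n=(V_{C_n}-\delta_n)/\tau_n$. Suppose that $\tau_n\to\infty$, and
fix $t\in\R$. As soon as $\tau_n\geq10|t|$, Theorem~\ref{thm:laplace}
with $s=t/\tau_n$ gives
\[
 \Bigl|\log\E\eee^{tY_n}-\frac{t^2}2\Bigr|
 \leq\frac{5|t|^3}{\tau_n}\longrightarrow0.
\]
So the moment-generating functions of $Y_n$ converge pointwise on $\R$
to that of $\normal(0,1)$. By Curtiss's continuity theorem
\cite{Curtiss42}, this implies $Y_n\toD\normal(0,1)$.

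Conversely, suppose that $0<\tau_n\leq M$ along a subsequence. For these
$n$, distinct values of $Y_n$ differ by at least $1/M$. Hence $Y_n$
assigns probability zero to at least one of the intervals
$(0,\frac1{2M})$ and $(\frac1{2M},\frac1M)$. If $Y_n$ converged in
distribution to $\normal(0,1)$, both probabilities would have positive
limits, which is a contradiction.
\end{proof}

\end{document}
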